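\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Retract rational forms of rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stable rationality, retract rationality, real closed fields}
\subjclass[2020]{Primary 14E08; Secondary 14P99, 14M20}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
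\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\Afr}{\mathfrak{A}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}

\begin{document}

\begin{abstract}
Over every non-archimedean real closed field, we construct a smooth projective variety which is geometrically rational and retract rational but not stably rational.
We also show that every nontrivial finite group has an action on a complex rational variety which is a rational retract of a linear action but is not stably linearizable.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All fields in this paper have characteristic zero.
Following Saltman \cite{Sal}, a variety is called \emph{retract rational} if the identity of some dense open subset factors through an open subset of an affine space.
Stably rational varieties are retract rational, and the two properties are difficult to separate.
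Indeed, a smooth projective retract rational variety is $\Abb^1$-connected \cite{AM}, so $R$-equivalence, zero-cycles and unramified cohomology do not distinguish it from a projective space.

The classical invariant which can separate them is the Galois module structure of the geometric Picard group.
It gives examples among tori whose splitting groups are complicated enough (see \cite{CTS77,HY}).
More recently, Gong-Liang-Xu \cite{GLX} used the motivic volume of Nicaise-Shinder \cite{NS} to give an example over $\Cbb$.
Neither result covers geometrically rational varieties over a real closed field.
For these there is no geometric obstruction, and retract rationality forces the Picard group to be a permutation module (see Lemma \ref{picard}).
We show that the two properties differ in this case as well:

\begin{theorem}[see Corollary \ref{real}]\label{intro1}
Over any non-archimedean real closed field $R$, there is a smooth projective retract rational variety which is rational over $R(\sqrt{-1})$ but not stably rational over $R$.
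It can be chosen to be the product of a sixfold and a projective space.
\end{theorem}

The field $\Rbb$ itself is not covered: we were unable to decide whether such a variety exists over $\Rbb$.
Theorem \ref{intro1} comes from a construction which works for any Galois group.
Write $k\{t\}=\bigcup_{n\geq 1}k((t^{1/n}))$.

\begin{theorem}[see Theorem \ref{main}]\label{intro2}
Let $l/k$ be a finite Galois extension.
There is a smooth projective retract rational variety $X$ over $k(t)$ which is rational over $l(t)$ and has the following property.
For any extension $k'/k$, the variety $X_{k'\{t\}}$ is stably rational if and only if $l$ admits a $k$-embedding into $k'$.
\end{theorem}

In Section 2 we construct tori over $k(u)$ whose stable rationality depends on the field of constants.
The main step is then to remove the variable $u$, at the cost of a parameter $t$ all of whose roots may be adjoined:

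\begin{theorem}[see Theorem \ref{transfer}]\label{intro3}
Let $Z$ be a geometrically integral variety over $k(u)$.
There are a genus one curve $C$ over $k$, a morphism $C\to\Pbb^1_u$ of degree $3$, and a smooth projective variety $X$ over $k(t)$ of dimension $\dim Z+2$, with the following properties.
If $Z$ is retract rational or stably rational, then so is $X$.
If $X_{k\{t\}}$ is stably rational, then so is $Z_{k(C)}$.
The same holds after any extension of $k$.
\end{theorem}

This is proved in Section 3.
The closest earlier work is \cite{GLX}, where a retract rational torus over a curve of positive genus is detected by the motivic volume.
The degeneration there is a quotient construction over $\Cbb$ adapted to one torus.
We instead break a divisor into two components, as Nicaise-Ottem do in \cite{NO}; this works for any $Z$ over any ground field.
Stably irrational varieties with connected real locus over non-archimedean real closed fields were constructed earlier by Benoist-Pirutka \cite{BP} and Colliot-Th\'el\`ene-Pirutka-Scavia \cite{CTPS}.

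Theorem \ref{intro2} also has a consequence in complex geometry.
A variety $Y$ with an action of a finite group is called \emph{stably linearizable} if $Y\times\Abb^m$, with the trivial action on $\Abb^m$, is equivariantly birational to a linear representation for some $m$.
We call it \emph{retract linearizable} if the identity of an invariant dense open subset factors equivariantly through an invariant open subset of a linear representation.

\begin{theorem}[see Corollary \ref{equivariant}]\label{intro4}
Every nontrivial finite group $\Gamma$ has a faithful retract linearizable action on a smooth projective rational complex variety whose restriction to any nontrivial subgroup of $\Gamma$ is not stably linearizable.
\end{theorem}

\subsection*{Notations}
A \emph{variety} is an integral separated scheme of finite type over a field.
We write $\SB_k$ for the set of stable birational classes of varieties over $k$, and $[Y]$ for the class of $Y$ in the free abelian group $\Zbb[\SB_k]$.

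For a finite group $G$, a \emph{$G$-lattice} is a $G$-module which is free of finite rank over $\Zbb$.
It is a \emph{permutation} lattice if it has a basis permuted by $G$, and is \emph{invertible} if it is a direct summand of a permutation lattice.
Tate cohomology is denoted by $\widehat H^i$.

\section{Retract rational tori}

We begin with two elementary facts.

\begin{lemma}\label{elementary}
Let $K$ be a field.
\begin{enumerate}
\item If $T,T'$ are tori over $K$ and $T\times T'$ is stably rational, then $T$ is retract rational.
\item Let $Y\to\Pbb^r_K$ be a dominant morphism of varieties.
If its generic fiber is retract rational (resp.\ stably rational), then so is $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a dense open subset $W\subset T\times T'\times\Abb^m$ which is isomorphic to an open subset of an affine space.
Tori are unirational, so there is a $K$-point $z$ of $T'\times\Abb^m$ such that $U=\{x\in T\mid (x,z)\in W\}$ is nonempty.
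The identity of $U$ factors through $W\cap(U\times T'\times\Abb^m)$.
For (2), spread out the retraction (resp.\ the birational map) over a dense open subset of $\Abb^r_K$.
\end{proof}

A $G$-lattice $M$ is called \emph{quasi-permutation} if there is an exact sequence $0\to M\to P_1\to P_2\to0$ where $P_1$ and $P_2$ are permutation lattices.

\begin{lemma}\label{criterion}
A torus split by a Galois extension with group $G$ is stably rational if and only if its character lattice is a quasi-permutation $G$-lattice.
\end{lemma}

\begin{proof}
See \cite[Section 4.7]{Vos} or \cite[Section 2]{CTS77}.
\end{proof}

Fix a prime $q\geq5$ and regard $\Sfr_q$ as the group of permutations of the set $\Omega=\Fbb_q$.
Let $Q\subset\Sfr_q$ be the group of translations, and let $r\in\Sfr_q$ be multiplication by a generator of $\Fbb_q^\times$.
Define $\Sfr_q$-lattices
$$
J=\Zbb[\Omega]\Big/\Zbb\cdot\sum_{a\in\Omega}[a],\qquad P=J\otimes\Zbb[\Omega],\qquad N=J\otimes J.
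$$
Tensoring $0\to\Zbb\to\Zbb[\Omega]\to J\to0$ with $J$ gives an exact sequence
\begin{equation}\label{resolution}
0\to J\to P\to N\to0.
\end{equation}

\begin{lemma}\label{invertible}
The lattice $P$ is a permutation lattice, $N$ is invertible, and $J\oplus N$ is quasi-permutation.
\end{lemma}

\begin{proof}
This is a form of \cite[Proposition 9.1]{CTS87}; here is a direct argument.
The restriction of $J$ to the stabilizer of $0\in\Omega$ has the permutation basis $\{[a]\}_{a\neq0}$.
Since $P$ is induced from this restriction, it is a permutation lattice.

The map $[a]\mapsto q[a]-\sum_b[b]$ shows that multiplication by $q$ on $J$ factors through $\Zbb[\Omega]$.
Hence multiplication by $q$ on $N$ factors through $P$.
As a $Q$-lattice, $J$ is isomorphic to the augmentation ideal of $\Zbb[Q]$, so there is an exact sequence of $Q$-lattices
$$
0\to N\to\Zbb[Q]\otimes J\to J\to0
$$
with free middle term.
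Comparing it with $0\to\Zbb\to\Zbb[Q]\to J\to0$ by Schanuel's lemma, we see that $N$ is an invertible $Q$-lattice.
Thus multiplication by $[\Sfr_q:Q]=(q-1)!$ on $N$ factors through the invertible lattice $\Ind_Q^{\Sfr_q}N$.
Since $q$ and $(q-1)!$ are coprime, $N$ is invertible.

Choose $N'$ such that $P'=N\oplus N'$ is a permutation lattice.
The sum of \eqref{resolution} and $0\to N\to P'\to N'\to0$ is an exact sequence $0\to J\oplus N\to P\oplus P'\to P'\to0$.
\end{proof}

The invariant used in the next proof is a variant of the one in \cite[Proposition 2.2]{GLX}.

\begin{lemma}\label{tori}
Let $\Gamma$ be a finite group of order $n$ prime to $q$, and let $\Gamma'\subset\Gamma$ be a subgroup.
Let $L/F$ be a Galois extension with group $\Sfr_q\times\Gamma'$.
Let $T$, $T'$ and $S$ be the tori over $F$ with character lattices
$$
J,\qquad N,\qquad (J\otimes\Zbb[\Gamma])\oplus N^{\oplus n},
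$$
where $\Gamma'$ acts trivially on $J$ and $N$, and by left translation on $\Zbb[\Gamma]$.
\begin{enumerate}
\item The tori $T$, $T'$ and $S$ are retract rational.
\item The torus $T$ is not stably rational.
\item The torus $S$ is stably rational if and only if $\Gamma'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three lattices are direct summands of $(J\oplus N)\otimes(\Zbb[\Gamma]\oplus\Zbb^n)$, which is quasi-permutation by Lemma \ref{invertible}.
So (1) follows from Lemmas \ref{elementary} and \ref{criterion}.
If $\Gamma'=1$, then $S\cong(T\times T')^n$ is stably rational.

Fix $\sigma\in\Gamma'$ and put $\gamma=(r,\sigma)$.
This element normalizes $Q$ and has order prime to $q$.
Choose an embedding $\overline\Fbb_q^\times\subset\Cbb^\times$.
For a finite $\Fbb_q[\langle\gamma\rangle]$-module $A$, let $\beta(A)\in\Cbb$ be the value at $\gamma$ of its Brauer character, i.e.\ the sum in $\Cbb$ of the eigenvalues of $\gamma$.
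Then $\beta$ is additive in exact sequences, is multiplicative for tensor products, and counts the fixed basis elements of a permutation module.
For an $\Sfr_q\times\Gamma'$-lattice $M$ we set
$$
e(M)=\beta(\widehat H^1(Q,M))-\beta(\widehat H^0(Q,M)).
$$
If $M$ has a permutation basis $B$, then $\widehat H^{\pm1}(Q,M)=0$ and $\widehat H^0(Q,M)=\Fbb_q[B^Q]$, so $e(M)\in\Zbb$.
If $0\to M\to M_1\to M_2\to0$ is exact with $M_1$ and $M_2$ invertible, then
$$
0\to\widehat H^0(Q,M)\to\widehat H^0(Q,M_1)\to\widehat H^0(Q,M_2)\to\widehat H^1(Q,M)\to0
$$
is exact, so $e(M)=e(M_1)-e(M_2)$.
In particular $e$ takes integer values on quasi-permutation lattices.
Applying the same formula to \eqref{resolution}, we get $e(J)+e(N)\in\Zbb$.

Since $\Zbb[\Omega]$ is free over $\Zbb[Q]$, we have
$$
\widehat H^0(Q,J)\cong H^1(Q,\Zbb)=0,\qquad\widehat H^1(Q,J)\cong H^2(Q,\Zbb)\cong\Hom(Q,\Qbb/\Zbb).
$$
The element $\gamma$ acts on the last group by a generator of $\Fbb_q^\times$.
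Hence $\omega=e(J)$ is a primitive $(q-1)$-th root of unity.
As $q\geq5$ we have $\omega\notin\Qbb$, which proves (2).

Finally, suppose that $\Gamma'\neq1$ and take $\sigma\neq1$.
Since $Q$ acts trivially on $\Zbb[\Gamma]$ and $\sigma$ has no fixed point on $\Gamma$, we have $e(J\otimes\Zbb[\Gamma])=\omega\cdot\beta(\Fbb_q[\Gamma])=0$.
The value of $e$ on the character lattice of $S$ therefore lies in $-n\omega+\Zbb$.
It is not an integer, so $S$ is not stably rational.
\end{proof}

We will realize these tori by the trinomial
$$
p_w(x)=x^q-w(qx-q+1).
$$

\begin{lemma}\label{galois}
Let $k$ be a field, and let $F$ be either $k(u)$ or a cubic extension of $k(u)$.
\begin{enumerate}
\item The Galois group of $p_u$ over $F$ is $\Sfr_q$.
\item Let $q=5$ and $d\in k^\times$.
The Galois group of $p_{1-5du^2}$ over $F$ is $\Afr_5$ if $d$ is a square in $k$, and $\Sfr_5$ otherwise.
\end{enumerate}
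\end{lemma}

\begin{proof}
The Galois group over $F$ has index $1$ or $3$ in the Galois group over $k(u)$.
Since $\Sfr_q$ and $\Afr_5$ have no subgroup of index $3$, we may assume that $F=k(u)$.

The rational function $w=x^q/(qx-q+1)$ has derivative
$$
\frac{q(q-1)x^{q-1}(x-1)}{(qx-q+1)^2}.
$$
Its monodromy is thus a $q$-cycle at $w=0$ and a transposition at $w=1$.
These generate $\Sfr_q$, which proves (1).

For $q=5$ the discriminant of $p_w$ is $2^85^5w^4(1-w)$.
Hence the only quadratic extension of $k(w)$ in the splitting field is $k(w)(\sqrt{5(1-w)})$.
If $w=1-5du^2$, then $k(u)=k(w)(\sqrt{5d(1-w)})$.
These two extensions coincide exactly when $d$ is a square in $k$, and (2) follows.
\end{proof}

\section{Degeneration of a base change}

We use the motivic volume in the following form.

\begin{lemma}\label{volume}
Let $\Xcal$ be a regular flat projective scheme over $k[[t]]$.
Suppose that its special fiber is the reduced union of two smooth varieties $E_1$ and $E_2$ which meet transversally along a variety $E_{12}$.
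If $\Xcal_{k\{t\}}$ is stably rational, then
$$
[E_1]+[E_2]=[E_{12}]+[\Spec k]\qquad\text{in }\Zbb[\SB_k].
$$
\end{lemma}

\begin{proof}
By \cite[Section 3.1]{NS} there is a ring homomorphism $\Vol\colon K_0(\Var_{k\{t\}})\to K_0(\Var_k)$ which fixes the class $\Lbb$ of the affine line.
It sends the class of $\Xcal_{k\{t\}}$ to
$$
\{E_1\setminus E_{12}\}+\{E_2\setminus E_{12}\}+(1-\Lbb)\{E_{12}\},
$$
where braces denote classes in $K_0(\Var_k)$.
For any field $K$ of characteristic zero, the Larsen-Lunts isomorphism $K_0(\Var_K)/(\Lbb)\cong\Zbb[\SB_K]$ sends the class of a smooth projective variety $Y$ to $[Y]$; see \cite{LL} and \cite[Theorem 2.4.2]{NS}.
The claim follows by reduction modulo $\Lbb$.
\end{proof}

\begin{lemma}\label{curve}
Let $C$ be a smooth projective geometrically integral curve of positive genus over $k$.
Let $Y\to C$ be a dominant morphism of varieties with geometrically integral generic fiber.
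If $[Y]=[C]$, then the generic fiber is stably rational over $k(C)$.
\end{lemma}

\begin{proof}
Let $L_1\subset k(Y)$ be the image of $k(C)$.
By assumption, some $L=k(Y)(z_1,\dots,z_a)$ is purely transcendental over a subfield $L_2$ which is $k$-isomorphic to $k(C)$.
The inclusion $L_1\subset L$ defines a rational map from a projective space over $L_2$ to $C_{L_2}$.
This map is constant because $C$ has positive genus, so $L_1\subset L_2$.
The extension $L_2/L_1$ is algebraic and $L_1$ is algebraically closed in $L$.
Therefore $L_1=L_2$.
\end{proof}

Let $Z$ be a geometrically integral variety over $k(u)$.
By resolution of singularities, there is a smooth projective variety $V$ over $k$ with a morphism $\pi\colon V\to\Pbb^1$ whose generic fiber is birational to $Z$.
Let $\Delta\subset\Pbb^1$ be a finite closed subset outside of which $\pi$ is smooth.
We use coordinates $(u_0:u_1)$ on $\Pbb^1$, with $u=u_1/u_0$, and $(y_0:y_1:y_2)$ on $\Pbb^2$.
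Put $g=u_0y_1-u_1y_0$, and choose forms $f$ and $h$ as follows.
\begin{enumerate}
\item[(a)] The cubic form $f(y)$ defines a smooth curve $C\subset\Pbb^2$ which does not pass through $(0:0:1)$, and $\rho=(y_0:y_1)\colon C\to\Pbb^1$ is \'etale over $\Delta$.
\item[(b)] The form $h$ has bidegree $(1,4)$ on $\Pbb^1\times\Pbb^2$.
Its zero scheme on the graph $\{f=g=0\}\cong C$ of $\rho$ is finite, reduced, and disjoint from $\rho^{-1}(\Delta)$.
\end{enumerate}
By Bertini's theorem, (a) holds for general $f$, and then (b) holds for general $h$.
Since $\Qbb$ is infinite, we may and do take $f$ and $h$ with rational coefficients.
Pulling these forms back along $\pi\times\mathrm{id}$, we define
\begin{equation}\label{definition}
X=\{fg=th\}\subset(V\times\Pbb^2)_{k(t)}.
\end{equation}
Write $fg-th=u_0A_1-u_1A_0$, where $A_0$ and $A_1$ are quartic forms in $y$ over $\Qbb[t]$, and put $\varphi=A_1/A_0$.
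This rational function on $\Pbb^2$ is nonconstant, since it reduces to $y_1/y_0$ at $t=0$.

\begin{theorem}\label{transfer}
The scheme $X$ is a smooth projective geometrically integral variety of dimension $\dim Z+2$.
The generic fiber of $X\to\Pbb^2$ is birational to the base change of $Z$ along $u\mapsto\varphi$.
Moreover, the following hold for any extension $k'/k$.
\begin{enumerate}
\item If $Z_{k'(u)}$ is retract rational (resp.\ stably rational), then so is $X_{k'(t)}$.
\item If $X_{k'\{t\}}$ is stably rational, then so is $Z_{k'(C)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are preserved by field extensions, so we may assume that $k'=k$.
Consider the divisors $D_1=\{f=0\}$ and $D_2=\{g=0\}$ on $W=V\times\Pbb^2$.
We have $D_1=V\times C$, and $D_2\to V$ is a $\Pbb^1$-bundle with the section $(0:0:1)$.
Their scheme-theoretic intersection is
$$
V_C=V\times_{\Pbb^1}C.
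$$
It is smooth, because over each point of $\Pbb^1$ either $\pi$ is smooth or $\rho$ is \'etale.
It is flat over $C$ with geometrically integral generic fiber, and hence is geometrically integral.
By (b), the scheme $B=\{f=g=h=0\}$ is smooth of codimension $3$ in $W$.

First we construct a semistable model of $X$.
Let $\Ycal\subset W_{k[[t]]}$ be the divisor $fg=th$.
It is flat over $k[[t]]$ with special fiber $D_1\cup D_2$.
Let $\Xcal\to\Ycal$ be the blow-up of the ideal $(f,t)$.
Below we trivialize line bundles locally and treat $f,g,h$ as functions.

At a point of the special fiber where $f$ or $g$ is nonzero, $\Ycal$ is smooth over $k[[t]]$, and $(f,t)$ is equal to $(1)$ or $(t)$.
At a point where $f=g=0$ and $h\neq0$, the equation reads $t=fg/h$, so $\Ycal$ is regular and $(f,t)=(f)$.
Thus $\Xcal\to\Ycal$ is an isomorphism of regular schemes outside $B$.
Near a point of $B$ the map $(f,g,h)\colon W\to\Abb^3$ is smooth.
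Since blowing up commutes with flat base change, we may compute as if $f,g,h$ were coordinates.
The two charts are
$$
t=af,\quad g=ah\qquad\text{and}\qquad f=bt,\quad h=bg,
$$
with coordinates $(a,f,h)$ and $(b,g,t)$ respectively.
It follows that $\Xcal$ is regular, and that its special fiber is the reduced union of two smooth varieties meeting transversally.
They are the blow-up $E_1$ of $D_1$ along $B$ and a copy $E_2$ of $D_2$, and $E_1\cap E_2\cong V_C$.

In particular $X$ is smooth.
It is geometrically connected, because the special fiber of $\Xcal$ is geometrically connected and geometrically reduced.
Over the generic point of $\Pbb^2$, equation \eqref{definition} says that $u=\varphi$.
This gives the description of the generic fiber, and (1) follows from Lemma \ref{elementary}.

Now suppose that $X_{k\{t\}}$ is stably rational.
By Lemma \ref{volume} we have
$$
[V\times C]+[V]=[V_C]+[\Spec k].
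$$
The variety $V\times C$ dominates a curve of genus one, so it is not stably rational.
Since all four terms are basis elements of $\Zbb[\SB_k]$, we obtain $[V]=[\Spec k]$ and $[V_C]=[V\times C]=[C]$.
Applying Lemma \ref{curve} to $V_C\to C$ proves (2).
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $l/k$ be a finite Galois extension.
There is a smooth projective geometrically integral variety $X$ over $k(t)$ with the following properties.
\begin{enumerate}
\item $X$ is retract rational.
\item $X_{l(t)}$ is stably rational.
\item If $k'/k$ is an extension which admits no $k$-embedding of $l$, then $X_{k'\{t\}}$ is not stably rational.
\end{enumerate}
If $[l:k]=2$, then $X$ can be chosen of dimension $6$.
After replacing $X$ by $X\times\Pbb^m$ for large $m$, the variety $X_{l(t)}$ is rational.
\end{theorem}

\begin{proof}
Put $\Gamma=\Gal(l/k)$ and choose a prime $q\geq5$ which does not divide $\#\Gamma$.
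Let $L$ be the splitting field of $p_u$ over $l(u)$.
By Lemma \ref{galois} applied over $l$, we have $\Gal(L/k(u))=\Sfr_q\times\Gamma$.
Let $S$ be the corresponding torus of Lemma \ref{tori}, and let $X$ and $C$ be given by Theorem \ref{transfer} for $Z=S$.
The torus $S$ is retract rational and becomes stably rational over $l(u)$, which proves (1) and (2).

Let $k'$ be as in (3), choose a composite $lk'$, and put $\Gamma'=\Gal(lk'/k')\neq1$.
The torus $S_{k'(C)}$ is split by an extension whose Galois group is a subgroup of $\Sfr_q\times\Gamma$.
Its image in $\Gamma$ is $\Gamma'$, since $C$ is geometrically integral.
It contains $\Sfr_q\times1$ by Lemma \ref{galois} applied over $lk'$.
Thus it is $\Sfr_q\times\Gamma'$, and $S_{k'(C)}$ is not stably rational by Lemma \ref{tori}.
Hence (3) follows from Theorem \ref{transfer}.

For a quadratic extension $l=k(\sqrt d)$ we can use a smaller torus.
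Let $T$ be the norm one torus of the quintic extension of $k(u)$ defined by
$$
x^5-(1-5du^2)(5x-4).
$$
It has dimension $4$, and its character lattice is $J$ for $q=5$.
Apply Theorem \ref{transfer} to $Z=T$.
By Lemmas \ref{tori} and \ref{galois}, $T$ is retract rational, and $T_{k'(C)}$ is not stably rational if $d$ is not a square in $k'$.
Over $l(u)$ the Galois group of the quintic is $\Afr_5$.
The norm one torus of a quintic extension with group $\Afr_5$ is stably rational by a theorem of Hoshi-Yamasaki \cite[Theorem 1.10]{HY}.
So the resulting sixfold satisfies (1)--(3).

The last assertion holds because (1)--(3) are unaffected by taking a product with $\Pbb^m$.
\end{proof}

\begin{corollary}\label{real}
Let $R$ be a non-archimedean real closed field.
There is a smooth projective retract rational sixfold $Y$ over $R$ which is not stably rational, and such that $Y\times\Pbb^m$ is rational over $R(\sqrt{-1})$ for some $m$.
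\end{corollary}

\begin{proof}
Let $X$ be the sixfold over $\Qbb(t)$ given by Theorem \ref{main} for $\Qbb(\sqrt{-1})/\Qbb$.
Embed $\Qbb(t)$ into $R$ by sending $t$ to a positive infinitesimal, and put $Y=X_R$.
We only have to show that $Y$ is not stably rational.

Let $R_0$ be the algebraic closure of $\Qbb(t)$ in $R$.
It is the real closure of $\Qbb(t)$ for the ordering in which $t$ is a positive infinitesimal, so it embeds over $\Qbb(t)$ into the real closed field $\Rbb\{t\}$.
Suppose that $Y\times\Pbb^a$ is rational.
The birational map spreads out to a fiberwise birational map over a finitely generated $R_0$-subalgebra $A\subset R$.
By the Artin-Lang homomorphism theorem there is an $R_0$-algebra homomorphism $A\to R_0$.
Hence $X_{R_0}$ is stably rational, and so is $X_{\Rbb\{t\}}$.
This contradicts Theorem \ref{main}.
\end{proof}

The proof gives no conclusion for the varieties over $\Rbb$ obtained by substituting a real number $\tau$ for $t$.
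Each of them might be stably rational, through birational maps whose complexity is unbounded as $\tau\to0$.

The following standard lemma shows that the Picard group cannot detect Corollary \ref{real}.

\begin{lemma}\label{picard}
Let $Y$ be a smooth projective retract rational variety over a real closed field $R$ which is stably rational over $\overline R$.
Then $\Pic(Y_{\overline R})$ is a permutation $\Gal(\overline R/R)$-lattice.
\end{lemma}

\begin{proof}
Stable rationality over $\overline R$ implies that $\Pic(Y_{\overline R})$ is a lattice.
Retract rationality implies that $Y(R)\neq\emptyset$ and $\Br(Y)=\Br(R)$.
The Hochschild-Serre spectral sequence then gives $H^1(\Gal(\overline R/R),\Pic(Y_{\overline R}))=0$.
A lattice over a group of order two is a direct sum of copies of the trivial, regular and sign lattices, and the sign lattice has nonzero $H^1$.
\end{proof}

We end with the application to group actions.

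\begin{corollary}\label{equivariant}
Let $\Gamma$ be a nontrivial finite group.
There is a smooth projective rational complex variety with a faithful action of $\Gamma$ which is retract linearizable, and which is not stably linearizable for any nontrivial subgroup $\Gamma'\subset\Gamma$.
\end{corollary}

\begin{proof}
The field $K=\Cbb\{t\}$ is algebraically closed and has the cardinality of $\Cbb$, so it is isomorphic to $\Cbb$.
It therefore suffices to give an example over $K$.

Let $\Gamma$ permute the variables of $l=\Cbb(x_\gamma\mid\gamma\in\Gamma)$, and put $k=l^\Gamma$ and $n=\#\Gamma$.
Let $q$, $S$ and $X$ be as in the first paragraph of the proof of Theorem \ref{main}.
Let $T$ and $T'$ be the tori over $\Cbb(u)$ with character lattices $J$ and $N$ defined by the splitting field of $p_u$.
The group $\Gamma$ acts faithfully on
$$
S_0=\Big(\prod_{\gamma\in\Gamma}T\Big)\times(T')^n
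$$
by permuting the copies of $T$, and $S$ is the twist of $(S_0)_{k(u)}$ by $l/k$.
Since $\varphi$ is defined over $\Qbb(t)$, we can form the base change of $S_0$ along $\Cbb(u)\to K(\Pbb^2)$, $u\mapsto\varphi$.
Let $Y$ be a smooth projective $\Gamma$-equivariant model over $K$ of its function field.

The torus $S_0\cong(T\times T')^n$ is stably rational, so $Y$ is stably rational by Lemma \ref{elementary}.
By Lemma \ref{tori}, dense open subsets of $T$ and $T'$ are retracts of open subsets of affine spaces $\Abb^a$ and $\Abb^b$.
Take the product of these retractions and spread it out over a dense open subset of $\Abb^2_K$.
This exhibits an invariant dense open subset of $Y$ as an equivariant retract of an invariant open subset of the representation
$$
\Abb^2\times\Big(\prod_{\gamma\in\Gamma}\Abb^a\Big)\times\Abb^{bn}.
$$
Thus $Y$ is retract linearizable.

Let $\Gamma'\subset\Gamma$ be nontrivial and put $k'=l^{\Gamma'}$.
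The twist of $Y_{k'\{t\}}$ by the $\Gamma'$-extension $l\{t\}/k'\{t\}$ is birational to $X_{k'\{t\}}$.
On the other hand, the twist of a linear representation is an affine space by Hilbert's Theorem 90.
If $Y$ were stably linearizable for $\Gamma'$, then $X_{k'\{t\}}$ would be stably rational, contrary to Theorem \ref{main}.
Hence $Y\times\Pbb^m$ has the required properties for large $m$.
\end{proof}

\end{document}
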